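# Positive solutions of every mass for the $L^2$-supercritical NLS equation on every metric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>6$. We prove that the focusing NLS equation with Kirchhoff conditions has a positive solution of any prescribed mass on every connected, locally finite metric graph whose edge lengths are bounded below. This removes both the small-mass and the topological assumptions from the theorems of Dovetta, Jeanjean and Serra. For every mass there are positive solutions of arbitrarily large frequency and energy, unless the graph is a finite tree with at most one vertex of odd degree. On those trees the frequencies are bounded. We also show that a conjecture of the same authors on assumption (H) holds for small masses, apart from towers of bubbles, and fails in general.

## 1. Introduction

Let $\mathbf G$ be the class of connected metric graphs with at most countably many edges, finite vertex degrees, and $e_0:=\inf_e|e|>0$. Half-lines, loops and multiple edges are allowed. Fix $p>6$. Given $\mathcal G\in\mathbf G$ and $\mu>0$, we seek $(u,\lambda)\in H^1(\mathcal G)\times\mathbb R$ such that

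$$
-u''+\lambda u=|u|^{p-2}u\ \text{ on each edge},\qquad \sum_{e\succ \mathrm v}\frac{du}{dx_e}(\mathrm v)=0\ \text{ at each vertex},\qquad \|u\|_2^2=\mu. \tag{1}
$$

These are the critical points at mass $\mu$ of the energy $E(u)=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p$, which is unbounded below on the constraint.

### Known results

- Dovetta, Jeanjean and Serra [DJS] found a positive solution with $\lambda>0$ and $E>0$ for **small** $\mu$. They treat periodic graphs, and noncompact graphs with finitely many edges and a pendant or a signpost.
- On compact graphs, Chang, Jeanjean and Soave [CJS] found a nonconstant positive solution for **small** $\mu$. Galant and Weth [GW], improving on [JS], found infinitely many **sign-changing** solutions for every $\mu$.
- If the graph has half-lines and the nonlinearity is **switched off** on them, every mass admits a positive solution [BCJS] and infinitely many possibly sign-changing ones [CGJT].
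- ODE methods apply to particular graphs, such as stars [ACFN] and the $\mathcal T$-graph [ACT]. See also Galant's explicit solutions in [DJS, Theorem 1.4]. Solutions with a fixed number of peaks as $\lambda\to\infty$ are constructed in [CDPS], but for $p>6$ their mass tends to zero.

To our knowledge, existence for all masses was open even on the square grid.

### New results

**Theorem 1.** *For every $\mathcal G\in\mathbf G$, $p>6$ and $\mu>0$, problem (1) has a positive solution with $\lambda>0$ and $E(u)>0$.*

Since $E(u)>0$, this solution is nonconstant.

Vertices of degree two play no role, so we erase them, keeping one if $\mathcal G$ is a line or a circle. A vertex is *odd* or *even* according to its degree, with half-lines counted. We call $\mathcal G$ **exceptional** if it is a tree with finitely many edges and at most one odd vertex. No compact graph is exceptional, and the only exceptional periodic graph is the line. Set

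$$\gamma=\frac{p-6}{p-2}\in(0,1),\qquad \kappa=\frac{p-6}{2(p+2)}.$$

**Theorem 2.** *Let $\mathcal G\in\mathbf G$, $p>6$ and $\mu>0$.*

*(a) If $\mathcal G$ is not exceptional, (1) has positive solutions $(u_k,\lambda_k)$ with $\lambda_k\to+\infty$ and $E(u_k)/\lambda_k\to\kappa\mu$.*

*(b) If $\mathcal G$ is exceptional, every positive solution satisfies $\lambda\le C(1+\mu^{-2/\gamma})$, with $C=C(\mathcal G,p)$.*

Without the sign condition, only the stars remain exceptions. A *star* is a single vertex with $N\ge1$ half-lines.

**Theorem 3.** *For every $\mu>0$, problem (1) has real solutions with $\lambda\to+\infty$ if and only if $\mathcal G$ is not a star.*

We do not claim that these solutions lie at the mountain pass level. On a graph with finitely many edges their Morse indices tend to infinity, by [CDGJT].

Our last theorem does concern that level. A graph with finitely many edges satisfies *assumption (H)* [AST] if every point lies on a trail containing two half-lines. The mountain pass level then equals the energy $\mathcal E(\mu)$ of the soliton of mass $\mu$ on $\mathbb R$ [DJS, Proposition 4.4]. It is conjectured in [DJS] that under (H) no positive solution of (1) has energy $\mathcal E(\mu)$, whatever the mass.

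One must exclude the *towers of bubbles* of [AST]. These are obtained from $\mathbb R$ by identifying $x_i$ with $-x_i$ for finitely many $x_i>0$ (possibly none), and the soliton itself solves (1) on them.

**Theorem 4.** *(a) If $\mathcal G$ satisfies (H) and is not a tower of bubbles, then for small $\mu$ every positive solution of (1) has $E(u)>\mathcal E(\mu)$.*

*(b) There are such a graph, a mass $\mu$ and a positive solution of (1) with $E(u)=\mathcal E(\mu)$.*

### Method

A soliton of frequency $\lambda$ has mass proportional to $\lambda^{-\gamma/2}$. We therefore build solutions from about $\lambda^{\gamma/2}$ solitons.

We place a periodic train of solitons along a cycle, or along a path between two odd vertices. At each vertex of the train, the remaining edges are grouped in pairs, and each pair carries one more soliton, whose two slopes cancel. The linearized operator degenerates as $\lambda\to\infty$, but its inverse (modulo one possible rotation) has norm $e^{o(\sqrt\lambda)}$, while the error is $e^{-c\sqrt\lambda}$. Infinite trees need a second construction.

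Reaching a prescribed mass with many bumps is an idea used by Ackermann and Weth [AW] for periodic potentials. The pairing of edges comes from the explicit solutions of [ACFN] and of Galant. Fixing the mass by optimizing over $\lambda$ is in the spirit of [DDGS, GW], and Section 4 uses Dirichlet-to-Neumann matching as in [BMP].

## 2. Preliminaries

Constants $c,C>0$ depend only on $p,\mathcal G$ and, in Sections 3 and 4, on $\mu$.

### Scaling

Write $\lambda=L^2$, and let $\mathcal G_L$ be $\mathcal G$ with all lengths multiplied by $L$. Put $u(x)=L^{2/(p-2)}v(Lx)$ and $f(t)=t_+^{p-1}$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of $H^1(\mathcal G_L)$, and set

$$J(v)=\tfrac12\|v\|^2-\tfrac1p\|v_+\|_p^p .$$

Critical points of $J$ satisfy the Kirchhoff conditions and

$$v''=v-f(v). \tag{2}$$

A nonzero critical point is positive. Indeed, testing with $v_-$ gives $v\ge0$. At a zero all derivatives would then vanish, forcing $v\equiv0$ by ODE uniqueness and connectedness.

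For $v\ge0$ we have

$$\|u\|_2^2=L^{-\gamma}\|v\|_2^2,\qquad E(u)+\tfrac\lambda2\|u\|_2^2=L^{2-\gamma}J(v).$$

Hence a positive solution of (1) satisfies

$$\frac{E(u)}{\lambda}=\mu\Big(\frac{J(v)}{\|v\|_2^2}-\frac12\Big),\qquad J(v)=\Big(\frac12-\frac1p\Big)\|v\|_p^p. \tag{3}$$

For $L\ge1$ we have $\|v\|_\infty\le C\|v\|$. Thus $J''$ is Lipschitz on $L^\infty$-bounded sets, uniformly in $L$.

### The ODE

Let $S(t)=t^2-\frac2p|t|^p$, let $M$ be its positive zero, and put $s=\sqrt S$ on $[0,M]$. For a nonnegative solution of (2), the **tension**

$$h=S(v)-(v')^2$$

is constant on each edge. Nonzero solutions are of three types.

- If $h=0$, then $v$ is a translate of the even soliton $\phi$. Here $\phi(0)=M$, and $\phi$ and its derivatives are $O(e^{-|x|})$.
- If $h>0$, then $v$ is a translate of the even periodic solution $w_\varepsilon$ with minimum $w_\varepsilon(0)=\varepsilon\in(0,1]$, where $S(\varepsilon)=h$. For $\varepsilon<1$ we denote its period by $T(\varepsilon)$.
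- If $h<0$, then $v$ is part of an arch between two simple zeros.

For a positive solution on a graph with finitely many edges, put $D=\int h\,dx$. The identities $\|v\|^2=\|v\|_p^p$ and $D=\|v\|_2^2-\frac2p\|v\|_p^p-\|v'\|_2^2$ give

$$(2-\gamma)J(v)=\|v\|_2^2-\tfrac12D. \tag{4}$$

In particular, the mass $m_*$ and action $J_*=J(\phi)$ of $\phi$ on $\mathbb R$ satisfy

$$J_*=\frac{m_*}{2-\gamma}=\Big(\frac12+\kappa\Big)m_*.$$

**Lemma 5.**

*(a) As $\varepsilon\to0$, $\varepsilon T'(\varepsilon)\to-2$. In particular $T\sim2\log(1/\varepsilon)$.*

*(b) A nonnegative solution of (2) on an interval of length $\ell\ge4$ has $h\ge-Ce^{-c\ell}$.*

*(c) A nonnegative monotone solution with $|h|$ small satisfies $\sup v+\int v\le C$.*

*(d) As $\varepsilon\to0$, the mass and action of one period of $w_\varepsilon$ tend to $m_*$ and $J_*$.*

*Proof.* (a) Write $T/2=t_1+t_2$, where $t_1$ is the time from $\varepsilon$ to $1/2$ and $t_2$ is the time from $1/2$ to the maximum. By the implicit function theorem, $t_2$ is a smooth function of $h$ near $0$.

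Let $r\in C^2$ be the inverse of $s|_{[0,1/2]}$, and put $\eta=s(\varepsilon)$, $\bar s=s(1/2)$. Then $t_1=\int_0^{\operatorname{arcosh}(\bar s/\eta)}r'(\eta\cosh t)\,dt$, so

$$\eta\frac{dt_1}{d\eta}=-\frac{\bar s\,r'(\bar s)}{\sqrt{\bar s^2-\eta^2}}+\int_0^{\sqrt{\bar s^2-\eta^2}}r''\big(\sqrt{y^2+\eta^2}\big)\,dy\ \longrightarrow\ -r'(0)=-1.$$

(b) Where $v>1$ we have $(v-1)''\le-(v-1)$. By Sturm comparison, an interval on which $v>1$ has length at most $\pi$. If $h=-\eta^2<0$, the bound $S(t)\ge t^2/2$ on $[0,1]$ then gives $\ell\le\pi+2\sqrt2\operatorname{arsinh}\big(1/(\sqrt2\eta)\big)$.

(c) Both $v$ and $v'$ are bounded, and the set $\{v\ge1/2\}$ has bounded length. On the remaining interval $v\le2v''$.

(d) The functions $w_\varepsilon(T/2+\cdot)$ converge to $\phi$ locally uniformly. By monotonicity, the difference tends to zero uniformly on $[-T/2,T/2]$. By (c), the $L^2$ and $L^p$ norms converge. The action of a period is $(\frac12-\frac1p)\int_0^Tw_\varepsilon^p$. ∎

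**Lemma 6.** *Let $F$ be a $C^1$ map of a Hilbert space into itself, and let $A,\Lambda\ge1$. Suppose that $F'$ is $\Lambda$-Lipschitz on the unit ball, $\|F'(0)^{-1}\|\le A$, and $\|F(0)\|<(4A^2\Lambda)^{-1}$. Then $F$ has exactly one zero $z$ with $\|z\|\le(2A\Lambda)^{-1}$. Moreover $\|z\|\le2A\|F(0)\|$, and $F'(z)$ is invertible.*

*Proof.* The map $z\mapsto z-F'(0)^{-1}F(z)$ sends this ball into itself, and its derivative has norm at most $1/2$ there. ∎

By uniqueness and the implicit function theorem, $z$ inherits $C^1$ dependence on parameters. When a length is a parameter, we identify the function spaces by dilation.

## 3. Graphs with a cycle or two odd vertices

**Proposition 7.** *The conclusion of Theorem 2(a) holds if $\mathcal G$ has a cycle or at least two odd vertices.*

Such a graph contains a subgraph $P$ of one of the following types:

- **(P)** a simple path between two odd vertices, whose interior vertices are even;
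- **(O)** a simple cycle with exactly one odd vertex;
- **(E)** a simple cycle with no odd vertex.

Degrees always refer to $\mathcal G$. In $\mathcal G_L$, parametrize $P$ by $[-R,R]$, where $R=L|P|/2$. For a cycle, $\pm R$ represent the same vertex, which is the odd vertex in case (O).

Let $k=2n$ be large, and let

$$L_k=(km_*/\mu)^{1/\gamma},\qquad L\in[L_k/2,\,2L_k]. \tag{5}$$

All limits in this section are as $k\to\infty$, uniformly in $L$ and in the parameter $\theta$ below. A quantity is *moderate* if it is bounded in absolute value by $e^{o(L)}$. We write $X\lesssim Y$ if $|X|\le e^{o(L)}Y$.

### 3.1 The approximate solution

**The train.** In cases (P) and (E) put $\xi(\varepsilon)=0$. In case (O) define $\xi(\varepsilon)$ by

$$2w_\varepsilon'(\xi)=s(w_\varepsilon(\xi)). \tag{6}$$

To solve (6), note that $Y=w_\varepsilon/\varepsilon$ satisfies $Y''=Y-\varepsilon^{p-2}Y^{p-1}$. After division by $\varepsilon$, (6) depends smoothly on the parameter $\varepsilon^{p-2}$. At $\varepsilon=0$ it reads $2\sinh\xi=\cosh\xi$, which has a simple root $\xi_0>0$. We obtain a solution with $\xi(\varepsilon)\to\xi_0$ and $\xi'(\varepsilon)\to0$.

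Since $\gamma<1$, we have $R/n\to\infty$. By Lemma 5(a), the equation

$$nT(\varepsilon)+\xi(\varepsilon)=R$$

has a unique small solution $\varepsilon$. It is $C^1$ in $L$ and tends to $0$. Moreover $T\le R/n=o(L)$, so

$$k,\quad L,\quad e^{T},\quad 1/\varepsilon,\quad T'(\varepsilon)\qquad\text{are moderate.}$$

Write $w=w_\varepsilon$ and set $U(x)=w(x+\theta)$ on $P$. Here $\theta=0$ in cases (P) and (O). In case (E), $\theta\in\mathbb R$ is free, and everything below is $T$-periodic in $\theta$.

**The adjacent edges.** Let $b=e_0/3$. A *stub* is an initial segment $[0,bL]$ of an edge not in $P$, starting at a vertex of $P$. There are finitely many stubs, and they meet only at their roots.

The number of stubs at each vertex of $P$ is even, except at the odd vertex in case (O). Give each stub a sign $\sigma=\pm1$, so that the signs sum to $1$ at that vertex and to $0$ at every other vertex.

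At the root of a stub, the value $a$ of $U$ satisfies $\varepsilon\le a<M$ and $s(a)\ge s(\varepsilon)$. Define $\tau>0$ by $\phi(\tau)=a$. Then $\tau\le\log(C/\varepsilon)=o(L)$, and $1/s(a)$ is moderate. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,b/2]$ and to $0$ near $b$. On the stub put

$$U(t)=\chi(t/L)\,\phi(t-\sigma\tau),\qquad q(t)=\chi(t/L)\,\phi'(t-\sigma\tau).$$

Set $U=0$ on the rest of $\mathcal G_L$. The outgoing slope of $U$ on a stub is $\sigma s(a)$. So $U$ is continuous and satisfies all Kirchhoff conditions exactly. This uses $w'(\pm nT)=0$ in case (P), and (6) in case (O).

**The rotation mode.** Put $Z=0$ in cases (P) and (O), and $Z=\partial_\theta U$ in case (E). In case (E), $Z$ satisfies the vertex conditions and $\|Z\|\ge c$. Differentiating $\phi(\tau)=a$ gives $|\partial_\theta\tau|\le1$ and $|\partial_\theta^2\tau|\le C/s(a)$. Hence $\|Z\|$ and $\|\partial_\theta Z\|$ are moderate.

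**The errors.** Let $\mathcal D=-\frac{d^2}{dx^2}+1-f'(U)$. The functions $-U''+U-f(U)$, $\mathcal Dq$ and $\mathcal DZ$ are supported in the outer halves of the stubs, where they are $O(e^{\tau-t})$. For large $k$, therefore,

$$\|\nabla J(U)\|+\|\mathcal Dq\|_2+\|\mathcal DZ\|_2\le\omega:=e^{-bL/4}. \tag{7}$$

The stubs contribute $O(1)$ to the action, so Lemma 5(d) gives

$$J(U)=k(J_*+o(1)). \tag{8}$$

### 3.2 The linear estimate

Let $\mathcal L$ be the self-adjoint operator on $H^1(\mathcal G_L)$ representing $J''(U)$.

**Lemma 8.** *For all $\psi\in H^1(\mathcal G_L)$, we have $\|\psi\|\lesssim\|\mathcal L\psi\|+|\langle\psi,Z\rangle|$.*

*Proof.* Put $g=\mathcal L\psi$ and $\zeta=\psi-g$. Then $\langle\zeta,\varphi\rangle=\int f'(U)\psi\varphi$ for all $\varphi$. Thus $\zeta$ is $H^2$ on each edge, satisfies the Kirchhoff conditions, and solves $\mathcal D\zeta=f'(U)g$. Set

$$\rho=\|g\|+|\langle\psi,Z\rangle|+\omega\|\zeta\|.$$

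It suffices to prove $\|\zeta\|\lesssim\rho$, since the last term of $\rho$ can then be absorbed.

*Step 1: eliminating the stubs.* On a stub, Green's formula and (7) give

$$\zeta'(0)q(0)-\zeta(0)q'(0)=\int(q\,\mathcal D\zeta-\zeta\,\mathcal Dq)=O(\rho).$$

Since $q(0)=\sigma s(a)$ and $q'(0)=s(a)s'(a)$, it follows that

$$\zeta'(0)-\sigma s'(a)\zeta(0)\lesssim\rho .$$

Sum this over the stubs at a vertex. If their signs sum to zero, the Kirchhoff condition shows that the sum of the outgoing derivatives of $\zeta$ *along $P$* is $\lesssim\rho$. At the odd vertex in case (O), we get instead

$$\zeta'(R)-\zeta'(-R)-s'(a)\zeta(R)\lesssim\rho. \tag{9}$$

*Step 2: the equation along $P$.* The equation $y''=(1-f'(w))y$ has the odd solution $y_1=w'$ and the even solution $y_2=\partial_\varepsilon w_\varepsilon$. Their Wronskian has modulus $w''(0)\sim\varepsilon$. Differentiating $w_\varepsilon(x+T(\varepsilon))=w_\varepsilon(x)$ gives

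$$y_2(x+jT)=y_2(x)-jT'y_1(x),\qquad j\in\mathbb Z. \tag{10}$$

Gronwall's inequality bounds $|y_2|+|y_2'|$ by $e^{CT}$ on one period. By (10), $y_2$ and $y_2'$ are moderate on $[-R-T,R+T]$. The Wronskian then shows that $(|y_1|+|y_1'|)^{-1}$ is moderate too.

We may take $\theta\in[0,T]$. On $(-R,R)$, the derivative $\zeta'$ has a fixed finite number of jumps, each $\lesssim\rho$. Variation of constants yields numbers $\alpha,\beta$ such that

$$\zeta(x)=\alpha y_1(x+\theta)+\beta y_2(x+\theta)+\zeta_0(x),\qquad \sup_{[-R,R]}(|\zeta_0|+|\zeta_0'|)\lesssim\rho .$$

*Step 3: the conditions at $\pm R$.*

In case (P), Step 1 gives $\zeta'(\pm R)\lesssim\rho$. By (10), this means $(\alpha\mp nT'\beta)w''(0)\lesssim\rho$. Since $|nT'|\ge1$, we get $\alpha,\beta\lesssim\rho$.

In case (O), the equality $\zeta(R)=\zeta(-R)$ gives $\alpha w'(\xi)\lesssim\rho$. Since $w'(\xi)\sim\varepsilon\sinh\xi_0$, we get $\alpha\lesssim\rho$. Then (9) gives $\beta\,\Gamma\lesssim\rho$, where

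$$\Gamma=2y_2'(R)-s'(a)y_2(R)=\big[2y_2'(\xi)-s'(a)y_2(\xi)\big]-nT'\big[2w''(\xi)-s'(a)w'(\xi)\big].$$

Here $a=w(\xi)\to0$, so $s'(a)\to1$. By Lemma 5(a),

$$\Gamma=O(1)+2n\big(2\cosh\xi_0-\sinh\xi_0+o(1)\big)\to\infty .$$

Thus $\beta\lesssim\rho$.

In case (E), we have $\zeta(R)=\zeta(-R)$ and $\zeta'(R)-\zeta'(-R)\lesssim\rho$. By (10),

$$2nT'\beta\,\big(|y_1(\theta)|+|y_1'(\theta)|\big)\lesssim\rho,$$

so $\beta\lesssim\rho$. Evaluating $\zeta$ at a point where $|y_1|\ge c$ gives $\alpha\lesssim\|\zeta\|+\rho$. Hence $\|\alpha\mathcal DZ\|_2\lesssim\rho$ by (7).

In all three cases, $\tilde\zeta=\zeta-\alpha Z$ satisfies the Kirchhoff conditions and

$$\|\mathcal D\tilde\zeta\|_2+\sup_P|\tilde\zeta|\lesssim\rho .$$

On each stub $Z$ is a multiple of $q$, so $Z'(0)=\sigma s'(a)Z(0)$. Since $s'(a)$ is moderate, Step 1 gives $|\tilde\zeta(0)|+|\tilde\zeta'(0)|\lesssim\rho$ on every stub.

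*Step 4: the rest of the graph.* Fix $t_0>0$ with $f'(\phi(t_0))\le1/2$. As $\tau=o(L)$, Gronwall's inequality gives $\tilde\zeta\lesssim\rho$ on the part $[0,\tau+t_0]$ of each stub.

These segments and $P$ form a set $\Omega$ of length $O(L)$, outside which $f'(U)\le1/2$. Testing the equation for $\tilde\zeta$ with $\tilde\zeta$ gives

$$\tfrac12\|\tilde\zeta\|^2\le C\int_\Omega\tilde\zeta^2+\|\mathcal D\tilde\zeta\|_2\|\tilde\zeta\|.$$

Hence $\|\tilde\zeta\|\lesssim\rho$. Finally, in case (E),

$$\alpha\|Z\|^2=\langle\psi-g-\tilde\zeta,Z\rangle\lesssim\rho.$$

Thus $\|\zeta\|\lesssim\rho$ in all cases. ∎

### 3.3 Proof of Proposition 7

Let $\Pi$ be the orthogonal projection onto $Z^\perp$. By (7), $\|\mathcal LZ\|\le\omega$, so $\|(1-\Pi)\mathcal L\psi\|\le C\omega\|\psi\|$ for $\psi\in Z^\perp$. By Lemma 8, the self-adjoint operator $\Pi\mathcal L$ on $Z^\perp$ has an inverse of moderate norm.

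Apply Lemma 6 to $z\mapsto\Pi\nabla J(U+z)$ on $Z^\perp$. We obtain $z=z(L,\theta)\in Z^\perp$ and $\nu\in\mathbb R$ such that $v=U+z$ satisfies

$$\nabla J(v)=\nu Z,\qquad\|z\|\lesssim\omega .$$

The function $z$ is periodic in $\theta$ and $C^1$ in the parameters. In case (E), the latter follows from the implicit function theorem for $(z,\nu)$, with the additional equation $\langle z,Z\rangle=0$.

Now consider

$$\Phi(L,\theta)=L^{2-\gamma}J(v)-\tfrac12\mu L^2 .$$

We have $J(v)=J(U)+o(1)$. By (5) and (8), uniformly in $\theta$ and $t\in[1/2,2]$,

$$\frac{\Phi(tL_k,\theta)}{\mu L_k^2}\longrightarrow\frac{t^{2-\gamma}}{2-\gamma}-\frac{t^2}2 .$$

The limit has its unique maximum at $t=1$, with value $\kappa$. So for large $k$, $\Phi$ attains its maximum at an interior point, and $L/L_k\to1$ at such points.

At a maximum point in case (E), differentiating $\langle z,Z\rangle=0$ gives

$$0=\partial_\theta J(v)=\nu\big(\|Z\|^2-\langle z,\partial_\theta Z\rangle\big).$$

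The bracket is positive for large $k$, so $\nu=0$. Thus in every case $\nabla J(v)=0$. Since $v\ne0$, it is positive.

In the original variables,

$$\Phi=\tfrac12\|u'\|_2^2-\tfrac1p\|u_+\|_p^p+\tfrac12L^2\big(\|u\|_2^2-\mu\big).$$

At the maximum point, $u$ is a critical point of this expression for fixed $L$. Hence

$$0=\partial_L\Phi=L\big(\|u\|_2^2-\mu\big).$$

So $u$ solves (1), with $\lambda=L^2\to\infty$ and $E(u)=\Phi=(\kappa\mu+o(1))\lambda$. ∎

## 4. Infinite trees

**Proposition 9.** *The conclusion of Theorem 2(a) holds if $\mathcal G$ is a tree with infinitely many edges.*

*Proof.* We put one soliton on each of $k$ edges. No upper bound on lengths or degrees is needed.

By König's lemma, $\mathcal G$ contains an infinite simple path. Since no vertex has degree two, there are pairwise disjoint bounded edges $e_1,e_2,\dots$ whose endpoints $\mathrm v_j^\pm$ have degree at least $3$.

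Fix a small $\delta>0$ and define $x_0>0$ by $\phi(x_0)=2\delta$. Take $k$ large depending on $\delta$, and let $L$ be as in (5). Constants in $O(\delta)$ are independent of $k$ and $\delta$.

*Step 1: half-solitons.* We claim that for $x\ge x_0$ and $a\in[0,\delta]$, there is a nonnegative solution $B=B_{x,a}$ of (2) on $[0,x]$, continuous in $(x,a)$, with

$$B'(0)=0,\qquad B(x)=a,\qquad\|B-\phi\|_{H^1(0,x)}\le C\delta .$$

First, $J''(\phi)$ is uniformly invertible on $X_x=\{\psi\in H^1(0,x):\psi(x)=0\}$ for large $x$. Otherwise there are $x_i\to\infty$ and unit vectors $\psi_i\in X_{x_i}$ with $J''(\phi)\psi_i\to0$. A weak limit $\psi\in H^1(0,\infty)$ solves the linearized equation with $\psi'(0)=0$. Its Wronskian with $\phi'$ vanishes, so $\psi(0)=0$ and $\psi\equiv0$. Then $\int f'(\phi)\psi_i^2\to0$, so $J''(\phi)[\psi_i,\psi_i]\to1$, a contradiction.

Now apply Lemma 6 in $X_x$, starting from the function $\phi(t)+(a-\phi(x))e^{t-x}$. This gives $B$, and testing with $B_-$ gives $B\ge0$. The claim follows.

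The tension of $B_{x_0,0}$ is negative. The tension of $B_{x_0,a}$ never vanishes, since that would force $B=\phi$ and $a=2\delta$. By continuity, there is $\eta_\delta>0$ such that

$$h(B_{x_0,a})\le-\eta_\delta\qquad\text{for all }a\in[0,\delta]. \tag{11}$$

By Lemma 5(b), for large $k$,

$$h(B_{x,a})>-\min\{\eta_\delta,\delta^2\}\qquad\text{whenever }x\ge e_0L/2. \tag{12}$$

*Step 2: the exterior.* Remove the interiors of $e_1,\dots,e_k$ from $\mathcal G_L$, and prescribe values $a_j^\pm\in[0,\delta]$ at $\mathrm v_j^\pm$. Replace $f(t)$ by $f(\min\{t,\delta\})$. For small $\delta$ the action becomes uniformly convex. It therefore has a unique minimizer $z$ with the prescribed values, depending continuously on $(a,L)$.

Testing with $z_-$ and $(z-\delta)_+$ gives $0\le z\le\delta$, so $z$ solves (2). Let $N_j^\pm$ be minus the sum of the outgoing derivatives of $z$ at $\mathrm v_j^\pm$. For every $H^1$ function $\varphi$ on the exterior,

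$$\int z'\varphi'+(z-f(z))\varphi=\sum_{j,\pm}N_j^\pm\,\varphi(\mathrm v_j^\pm). \tag{13}$$

In particular, each $N_j^\pm$ is continuous in $(a,L)$.

If $a_j^\pm=0$, then $N_j^\pm\le0$. Suppose $a_j^\pm=\delta$. On an exterior segment of length $\ell=e_0L$ starting at $\mathrm v_j^\pm$, we have $z''\ge(0.9)^2z$. Comparison gives

$$z(t)\le\delta\,\frac{\cosh(0.9(t-\ell/2))}{\cosh(0.45\,\ell)},$$

so $-z'(0)\ge\frac45\delta$ for large $k$. There are at least two such segments, so $N_j^\pm\ge\frac85\delta$.

*Step 3: matching.* For $\vartheta_j\in[0,1]$, divide $e_j$ into two parts, adjacent to $\mathrm v_j^-$ and $\mathrm v_j^+$, of lengths

$$x_j^-=x_0+\vartheta_j(L|e_j|-2x_0),\qquad x_j^+=L|e_j|-x_j^- .$$

Put $B_j^\pm=B_{x_j^\pm,a_j^\pm}$ on these parts, with origin at the dividing point. Let $Q_j^\pm=-(B_j^\pm)'(x_j^\pm)$ be the outgoing slope at $\mathrm v_j^\pm$. Consider the following $3k+1$ continuous functions of $(\vartheta,a,L)$:

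$$F_j=h(B_j^-)-h(B_j^+),\qquad G_j^\pm=\min\{Q_j^\pm,\tfrac32\delta\}-N_j^\pm,$$

$$H=\sum_{j,\pm}\|B_j^\pm\|_2^2+\min\{\|z\|_2^2,k\delta\}-\mu L^\gamma .$$

They have the following signs on the faces of the parameter box.

- By (11) and (12), $F_j<0$ at $\vartheta_j=0$ and $F_j>0$ at $\vartheta_j=1$.
- By Step 2 and $B_j^\pm\ge0$, we have $G_j^\pm\ge0$ at $a_j^\pm=0$ and $G_j^\pm<0$ at $a_j^\pm=\delta$.
- Since $H=km_*\big(1+O(\delta)-(L/L_k)^\gamma\big)$, we have $H>0$ at $L=L_k/2$ and $H<0$ at $L=2L_k$.

By the Poincaré–Miranda theorem, these functions have a common zero.

At this zero, $B_j^-(0)=B_j^+(0)$, because both exceed $1$ and $S$ is injective on $[1,\infty)$. So the two halves join to a solution on $e_j$. One of $x_j^\pm$ is at least $e_0L/2$, so (12) gives $h>-\delta^2$ on $e_j$. Therefore $(Q_j^\pm)^2\le2\delta^2$, and the truncation in $G_j^\pm$ is inactive. Thus the Kirchhoff conditions hold.

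Taking $\varphi=z$ in (13) now gives

$$\|z\|^2\le2\sum_{j,\pm} a_j^\pm N_j^\pm\le6k\delta^2<k\delta.$$

So the truncation in $H$ is inactive too. We have found a positive solution $v$ with

$$\|v\|_2^2=\mu L^\gamma=k(m_*+O(\delta)),\qquad J(v)=k(J_*+O(\delta)).$$

By (3), $E(u)/\lambda=\kappa\mu+O(\delta)$. Let $\delta\to0$ and $k\to\infty$ along a diagonal sequence. ∎

Propositions 7 and 9 cover all non-exceptional graphs. This proves Theorem 2(a), and Theorem 1 for these graphs.

## 5. Exceptional graphs

Let $\mathcal G$ be exceptional, with $N$ half-lines. Let $\mathrm o$ be its odd vertex, or any vertex if there is none. A *branch* at a vertex $\mathrm v$ is the closure of a component of $\mathcal G_L\setminus\{\mathrm v\}$.

**Lemma 10.** *Let $\mathcal B$ be a branch at $\mathrm v$ whose other vertices are even, and let $\tau\in\mathbb R$. There is a positive solution of (2) on $\mathcal B$, with Cauchy data $(\phi(\tau),\phi'(\tau))$ at $\mathrm v$ and Kirchhoff conditions elsewhere, such that*

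$$\int_{\mathcal B}v^q=\int_\tau^\infty\phi^q+j\int_{\mathbb R}\phi^q\qquad(q=2,p).$$

*Here $2j+1$ is the number of half-lines of $\mathcal B$.*

*Proof.* Pair the edges at every vertex other than $\mathrm v$. This decomposes $\mathcal B$ into a ray from $\mathrm v$ and $j$ lines. Since $\mathcal B$ is a tree, we can order the lines so that each meets the union of the ray and the earlier lines in exactly one point.

Put $\phi(\tau+\cdot)$ on the ray. On each line in turn, put a translate of $\phi$ with the required value at that point. Slopes cancel in pairs at every vertex other than $\mathrm v$. ∎

**End of the proof of Theorem 1.** Apply Lemma 10 with $\tau=0$ to all branches at $\mathrm o$. For every $L$, this gives a positive solution with $\|v\|_2^2=Nm_*/2$ and $J(v)=NJ_*/2$. Choose $L^\gamma=Nm_*/(2\mu)$. Then $u$ solves (1), and $E(u)=\kappa\mu\lambda>0$ by (3). ∎

**Proof of Theorem 2(b).** Let $v$ be a positive solution on $\mathcal G_L$, with $L$ large. We claim that $|h_e|\le Ce^{-cL}$ on every edge. Half-lines have zero tension, and Lemma 5(b) gives the lower bound on bounded edges. We prove the upper bound by induction towards $\mathrm o$.

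Let $\mathrm v\ne\mathrm o$ have degree $d$, which is even, and let $e$ be its edge towards $\mathrm o$. Suppose the other $d-1$ edges have $|h|\le\eta$, and that $h_e>0$. Put $a=v(\mathrm v)$. Then $S(a)>0$ and $|v_e'(\mathrm v)|<s(a)\le1$.

Each of the other slopes is within $\sqrt\eta$ of $\pm s(a)$. A sum of an odd number of terms $\pm s(a)$ has modulus at least $s(a)$. The Kirchhoff condition therefore gives $|v_e'(\mathrm v)|\ge s(a)-(d-1)\sqrt\eta$, and so

$$h_e=s(a)^2-v_e'(\mathrm v)^2\le2(d-1)\sqrt\eta .$$

There are finitely many edges, so the claim follows.

By Lemma 5(a), the period on an edge of positive tension is at least $cL$. Thus $v$ has a bounded number of monotone pieces. Lemma 5(c) gives $\mu L^\gamma=\|v\|_2^2\le C$. ∎

**Proof of Theorem 3.** On a star, a real solution with $\lambda>0$ rescales on each half-line to zero or to a translate of $\pm\phi$. Hence $\mu L^\gamma\le Nm_*$.

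By Theorem 2(a), it remains to treat an exceptional graph that is not a star. Choose a bounded edge $e$ at $\mathrm o$, and let $d,d'\ne2$ be the degrees of its endpoints.

Fix a small $\eta_0$. For $0<\eta\le\eta_0$, let $W$ solve $W''=W-|W|^{p-2}W$ with $W(0)=0$ and $W'(0)=\eta$. Its zeros are the multiples of a number $\Theta(\eta)>0$, which is continuous in $\eta$ and tends to infinity as $\eta\to0$.

Put $\xi_1=\Theta/2$. For $i\ge3$, let $\xi_i$ be the first positive time at which $S(W)=\eta^2/(i(i-2))$. At that time $W'=(i-1)s(W)$.

For large $k$, put $W|_{[\xi_d,\,k\Theta-\xi_{d'}]}$ on $e$. This determines $L$, with $(k-1)\Theta\le L|e|\le k\Theta$. On the other branches at each endpoint, use Lemma 10 with $\tau>0$, choosing $\tau$ and the overall sign to match the value of $W$. The choice of $\xi_d$ and $\xi_{d'}$ gives the Kirchhoff conditions.

The mass $L^{-\gamma}\|v\|_2^2$ is continuous in $\eta$. It tends to $0$ as $\eta\to0$, by Lemma 5(c), and is at least $ck^{1-\gamma}$ at $\eta_0$. So for large $k$ it equals $\mu$ for some $\eta$. Finally, $L\ge(k-1)\inf\Theta/|e|\to\infty$. ∎

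## 6. Assumption (H): proof of Theorem 4

By scaling, $\mathcal E(\mu)=\kappa m_*(\mu/m_*)^{-1/(2\kappa)}$. With $m=\|v\|_2^2$, we have

$$E(u)-\mathcal E(\mu)=L^{2-\gamma}\Big(J(v)-\frac m2-\mathcal E(m)\Big). \tag{14}$$

### Part (b)

Take an edge of length $1$ with two half-lines at each end. This graph satisfies (H) and is not a tower of bubbles. We use Galant's solutions from [DJS, Theorem 1.4]: $v=1$ on the bounded edge, and each pair of half-lines carries a translate of $\phi$ with value $1$ at the vertex. Then

$$m=2m_*+L,\qquad J(v)-m/2=2\kappa m_*-L/p.$$

Since $\mathcal E(2m_*)<\kappa m_*$, the expression (14) is positive for small $L$. It is negative for large $L$, so it vanishes for some $L$. ∎

### Part (a)

Since $\mathcal G$ satisfies (H) and is not the line, all degrees are at least $3$. Suppose there are positive solutions with $\mu\to0$ and $E(u)\le\mathcal E(\mu)$.

By [DJS, Lemma 2.5(d)], on a graph with a half-line the frequencies of positive solutions tend to $+\infty$ as their masses tend to zero. So $L\to\infty$ and $m=\mu L^\gamma=o(L)$. Let $\bar h=\max_e|h_e|$.

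*Step 1: the tensions are exponentially small.* On a bounded edge, $h_e\le\min_ev^2\le m/(L|e|)$. Together with Lemma 5(b), this gives $\bar h\to0$. So $v$ and $v'$ are bounded. Since $\max v\ge1$, we get $m\ge c$.

If $h_e>0$ and $T_e$ is the corresponding period, Lemma 5(d) gives

$$L|e|\le(1+2m/m_*)T_e. \tag{15}$$

By Lemma 5(a), $h_eT_e\to0$. Using Lemma 5(b) on the other edges, we get $D=o(m)$. Now (4) and (14) give $(\kappa+o(1))m\le\mathcal E(m)$, so $\limsup m\le m_*$. Then (15) and Lemma 5(a),(b) yield

$$\bar h\le Ce^{-cL}. \tag{16}$$

*Step 2: there is a single peak.* The values of $v$ at the vertices tend to zero. Otherwise a subsequence converges locally to a positive solution of zero tension on a star with $d\ge3$ half-lines. Its slopes at the vertex either all vanish or cancel in pairs. So its mass is $dm_*/2>m_*$, which contradicts Step 1.

Each component of $\{v\ge1/2\}$ is therefore an arch inside an edge, and around its maximum $v$ converges locally to $\phi$. By the mass bound there is exactly one component, and $m\to m_*$. Let $h_0$ be its tension.

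*Step 3: an upper bound.* Put $\Delta=J(v)-J_*$. By (4), $m-m_*=(2-\gamma)\Delta+D/2$, so $\Delta\to0$. Also $\mathcal E(m)+m/2=J_*+O((m-m_*)^2)$. Hence (14) gives $\Delta\le C(\Delta^2+D^2)$, and therefore

$$\Delta\le CD^2\le CL^2\bar h^2 .$$

We compare this with the formula $J(v)=\frac12\int\big((v')^2+S(v)\big)$. An arch above level $1/2$, with tension $h$ and maximum $M_h$, has action

$$A(h)=2\int_{1/2}^{M_h}\sqrt{S(t)-h}\,dt+h\,t_2(h),$$

with $t_2$ as in the proof of Lemma 5. Thus $A'(h)=h\,t_2'(h)$ and $A(h_0)=A(0)+O(\bar h^2)$.

Let $n(t)=\#v^{-1}(t)$. By (H), $n(t)\ge2$ for almost every $t\in(0,1/2)$. The coarea formula gives

$$\Delta=O(\bar h^2)+\int_0^{1/2}(n(t)-2)s(t)\,dt+\frac12\int_{\{v<1/2\}}\big(|v'|-s(v)\big)^2 .$$

Consequently,

$$\int_{\{v<1/2\}}\big(|v'|-s(v)\big)^2\le CL^2\bar h^2. \tag{17}$$

*Step 4: the shape of the graph.* Let $a_0=K\sqrt{\bar h}$, where $K$ is a large constant depending on the maximal degree. Where $a_0\le v\le1/2$, we have

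$$\big|(v')^2/S(v)-1\big|\le2K^{-2}.$$

So $v'\ne0$ there. By the Kirchhoff condition, equally many edge-ends ascend and descend at each vertex above level $a_0$. It follows that $n(t)=2$ for all $t\in(a_0,1/2)$ other than vertex values.

Follow the two strands descending from the peak. Any vertex above level $a_0$ must have degree four and be met by both strands. So either $\{v>a_0\}$ lies inside one edge, or it consists of a loop, then a chain of pairs of parallel edges, and finally two strands descending to level $a_0$.

Two parallel edges between levels $a'<a$ have lengths $\int_{a'}^a(S(t)-h_i)^{-1/2}dt$, for $i=1,2$. These lengths agree if $\bar h=0$. Otherwise they differ by at most $C\bar h\int_{a_0}^{1/2}t^{-3}dt\le C$. Since lengths in $\mathcal G_L$ are fixed multiples of $L$, they agree for large $L$ in this case too. By monotonicity of the integral, $h_1=h_2$.

At each successive vertex, with value $a$, the Kirchhoff condition now reads

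$$\sqrt{S(a)-h_1}+\sqrt{S(a)-h_2}=2\sqrt{S(a)-h_0},$$

where $h_1,h_2$ are the tensions below the vertex. By induction, all the parallel edges have tension $h_0$, and $h_0$ lies between the tensions of the last two strands.

*Step 5: conclusion.* If $\bar h=0$, Step 4 describes the whole graph, and the last two strands are half-lines. Then $\mathcal G$ is a tower of bubbles, which is excluded.

So $\bar h>0$. By Step 4, some edge with $|h_e|=\bar h$ contains a point where $v\le a_0$. By Gronwall's inequality, $v+|v'|\le C\sqrt{\bar h}$ on a unit interval of that edge. On this interval,

$$\big||v'|-s(v)\big|=\frac{\bar h}{|v'|+s(v)}\ge c\sqrt{\bar h}.$$

Now (17) gives $\bar h\ge cL^{-2}$, contradicting (16). ∎
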